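\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\vphi}{\varphi}
\newcommand{\bx}{\boxtimes}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Strong self-absorption in $KK$-theory and finite-state operators}
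\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many simple, separable, unital, monotracial, $\Z$-stable $C^*$-algebras $\D$, no two of them $KK$-equivalent, such that the first factor embedding $\D\to\D\otimes\D$ is a $KK$-equivalence and $K_0(\D)$ has infinite rank. For nuclear algebras of this kind the condition on the embedding is equivalent to strong self-absorption. Thus the $KK$-theoretic form of the Toms--Winter classification problem has a negative answer. The examples are not nuclear. They are built from operators in the hyperfinite II$_1$ factor which are computed by finite automata.
\end{abstract}

\maketitle

\section{Introduction}

Following Toms and Winter \cite{TW}, a separable unital $C^*$-algebra $\D\neq\mathbb C$ is ``strongly self-absorbing'' when the embedding $\id_\D\otimes 1_\D:\D\to\D\otimes\D$ is approximately unitarily equivalent to an isomorphism. Such algebras are simple and nuclear. The known ones are the Jiang--Su algebra $\Z$, the Cuntz algebras $\mathcal O_2$ and $\mathcal O_\infty$, the UHF-algebras of infinite type, and the tensor products of the latter with $\mathcal O_\infty$. This list contains every example which satisfies the UCT \cite{TW,TWW}, and the main open problem about these algebras is whether it is complete (cf.\ \cite{DR,STW}). For all algebras on the list $K_0$ is a subgroup of $\mathbb Q$. The proof of this restriction in \cite{TW} uses the K\"unneth formula.

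Strong self-absorption is usually established by combining an approximately inner half-flip with an intertwining argument. This is done for infinite tensor powers in \cite[Proposition 1.9]{TW}. For Fra\"\i ss\'e limits it is done by Ghasemi \cite{Ghasemi}, following a suggestion in \cite{Eagle}. Both ingredients make sense in Kasparov's category. Let us say that a separable unital $C^*$-algebra $\D$ is \emph{$KK$-idempotent} if $\id_\D\otimes1_\D$ is a $KK$-equivalence. Strongly self-absorbing algebras have this property (\cite{DW,DR}, see also \cite{Mahanta,BLP}). Conversely, a simple, nuclear, $\Z$-stable, $KK$-idempotent algebra with at most one tracial state is strongly self-absorbing. This is due to Dadarlat and R\o rdam \cite[Proposition 3.3]{DR} in the infinite case, and it follows from a theorem of Schafhauser \cite[Theorem 3.2]{Schafhauser} in the finite case.

The problem of Toms and Winter is therefore a question about the idempotent objects of Kasparov's category, and one might hope to settle it there. Is every $KK$-idempotent algebra $KK$-equivalent to one on the list? Does $KK$-idempotence at least force $K_0$ to have rank at most one? We show that both answers are negative, even for simple, monotracial, $\Z$-stable algebras.

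\begin{theorem}\label{main}
There are continuum many separable unital $C^*$-algebras $\D$, no two of them $KK$-equivalent, with the following properties.
\begin{enumerate}
\item $\D$ is simple and has a unique tracial state $\tau$, the von Neumann algebra $\pi_\tau(\D)''$ is the hyperfinite II$_1$ factor, and $\D\cong\D\otimes\D\cong\D\otimes\Z$.
\item $\D$ is $KK$-idempotent, and all unital $*$-homomorphisms $\D\to\D\otimes\D$ have the same $KK$-class. In particular, there is an isomorphism $\D\to\D\otimes\D$ with the same $KK$-class as both factor embeddings.
\item $\tau_*(K_0(\D))$ is a subring of $\mathbb R$ which contains a transcendental number. In particular, $K_0(\D)$ has infinite rank.
\item $\D$ is not $KK$-equivalent to any exact $C^*$-algebra.
\end{enumerate}
\end{theorem}

Tensoring with $\mathcal O_\infty$ gives simple purely infinite algebras satisfying (2) and (4), with the same $K$-theory. To our knowledge these are the first $KK$-idempotent algebras outside the bootstrap class. The theorem does not settle the problem of Toms and Winter, since by (4) the examples cannot be made nuclear within their $KK$-classes. It shows that a positive solution, or even a proof that $K_0$ has rank at most one, has to use nuclearity in some way beyond the properties in (1) and (2). The construction also has an elementary consequence.

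\begin{corollary}\label{golden}
The hyperfinite II$_1$ factor $\R$ contains a projection $p$ of trace $(3-\sqrt5)/2$ such that $p\otimes1$ and $1\otimes p$ are unitarily equivalent in the $C^*$-algebra $\R\otimes_{\min}\R$.
\end{corollary}

Here is the idea of the proof. Regard $\R=M_N\otimes M_N\otimes\cdots$ as an infinite tape. An element of $\R$ can be moved from the second factor of $\R\otimes\R$ to the first one site at a time. Each step is harmless in $KK$-theory, but the process converges only in the trace norm. We take the direct sum of all the stages and use an Eilenberg swindle. For this the direct sum has to stay in the minimal tensor product, which is the case for operators that pass only a bounded amount of information from one site to the next. These are our ``finite-state operators''. The main step, Theorem \ref{halfflip}, says that every sufficiently closed algebra of such operators has a $KK$-trivial half-flip. No classification results are used. Irrational traces then come from spectral gaps of finite-state representations of groups.

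Several ingredients are borrowed. Algebras with matrix recursions are familiar from the theory of self-similar groups \cite{GN}, where finite-state conditions are known to give uniqueness of the trace (cf.\ \cite{MS}). The realization of affine groups by automata is due to Brunner and Sidki \cite{BS}. The proof of (4) is a version of the arguments with Kazhdan projections in \cite{Skandalis,Wassermann,HLS}. The idea that convergent power series evaluated at $1/N$ should form an idempotent algebra was suggested by the treatment of the real numbers by Clausen and Scholze \cite{Scholze}, although none of their results is needed.

Section \ref{pre} contains the facts about $KK$-idempotent algebras. Finite-state operators are introduced in Section \ref{fs}, and the half-flip is treated in Section \ref{hf}. In Section \ref{irr} we construct the projections, and the last section puts the pieces together.

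\section{Preliminaries}\label{pre}

\noindent{\bf Notations.} The symbols $\otimes$ and $\odot$ stand for the minimal and the algebraic tensor product. We write Kasparov products as compositions and identify $K_0(B)$ with $KK(\mathbb C,B)$. The exterior products of a $KK$-class $\alpha$ with the identity of $\D$ are denoted by $\D\otimes\alpha$ and $\alpha\otimes\D$. For a Hilbert module $F$, the algebras of adjointable and of compact operators are $\mathcal L(F)$ and $\mathcal K(F)$.

\subsection{Cuntz pairs and inductive limits}
Let $F$ be a countably generated Hilbert $B$-module and let $\vphi,\psi:A\to\mathcal L(F)$ be $*$-homomorphisms which agree modulo $\mathcal K(F)$. Such a \emph{Cuntz pair} defines a class $[\vphi,\psi]\in KK(A,B)$. This class is additive for direct sums, natural in $B$, and invariant under isomorphisms of $F$ and under norm-continuous homotopies of Cuntz pairs. If $B$ is unital and $F=B$, it equals $[\vphi]-[\psi]$. See \cite{Blackadar}.

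Suppose that $B=\varinjlim B_i$ with all $B_i$ separable, and that there are completely positive contractions $B\to B_i$ whose compositions with the maps $B_i\to B$ converge pointwise to $\id_B$. Then for every separable $C$ there is an exact sequence
\begin{equation}\label{milnor}
0\to{\varprojlim}^1 KK^1(B_i,C)\to KK(B,C)\to\varprojlim KK(B_i,C)\to0,
\end{equation}
which is natural for morphisms of such inductive sequences \cite[Section 2.4]{MN}.

\subsection{$KK$-idempotent algebras}

\begin{definition}
A separable unital $C^*$-algebra $A$ has \emph{$KK$-trivial half-flip} if $[\id_A\otimes1_A]=[1_A\otimes\id_A]$ in $KK(A,A\otimes A)$.
\end{definition}

The first two parts of the next lemma are standard for idempotent objects in a tensor category.

\begin{lemma}\label{idem}
Let $\D$ be $KK$-idempotent.
\begin{enumerate}
\item $\D$ has $KK$-trivial half-flip.
\item If $B$ and $B'$ are separable and $B$ is $KK$-equivalent to $\D\otimes B'$, then $\alpha\mapsto\alpha_*[1_\D]$ is a bijection from $KK(\D,B)$ to $K_0(B)$.
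\item If $\tau$ is a tracial state on $\D$, then $\tau_*(K_0(\D))$ is a subring of $\mathbb R$. It equals $\tau'_*(K_0(\D'))$ whenever $\tau'$ is a tracial state on a $KK$-idempotent algebra $\D'$ which is $KK$-equivalent to $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=[1_\D]\in KK(\mathbb C,\D)$. The factor embeddings have the classes $l=\D\otimes e$ and $r=e\otimes\D$. Both are invertible, since they differ by the flip.

(1) Put $\gamma=r^{-1}l$. From $le=re$ we get $\gamma e=e$. Hence $(\D\otimes\gamma)l=l$, so $\D\otimes\gamma$ is the identity. Then $r\gamma=(\D\otimes\gamma)r=r$, so $\gamma$ is the identity.

(2) We may assume that $B=\D\otimes B'$. Then $\eta=e\otimes B=r\otimes B'$ is invertible. For $\alpha\in KK(\D,B)$ we have
\[
\eta\alpha=(\D\otimes\alpha)r=(\D\otimes\alpha)l=\D\otimes(\alpha e),
\]
so $\alpha e$ determines $\alpha$. Given $\beta\in K_0(B)$, the class $\alpha=\eta^{-1}(\D\otimes\beta)$ satisfies $\alpha e=\beta$.

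(3) For $x,y\in K_0(\D)$ write $x\otimes y=l_*(z)$ with $z\in K_0(\D)$. Applying $\tau\otimes\tau$ gives $\tau_*(x)\tau_*(y)=\tau_*(z)$. Next, by (2) there is $\alpha\in KK(\D,\D')$ with $\alpha_*[1_\D]=[1_{\D'}]$. By (2) again, $[\id_\D\otimes1_{\D'}]=[1_\D\otimes\id_{\D'}]\alpha$. Applying $\tau\otimes\tau'$ gives $\tau_*=\tau'_*\alpha_*$. This proves one inclusion, and the other is symmetric.
\end{proof}

The following is the $KK$-version of \cite[Proposition 1.9]{TW}.

\begin{proposition}\label{power}
If $A$ has $KK$-trivial half-flip, then $\D=A^{\otimes\infty}$ is $KK$-idempotent.
\end{proposition}

\begin{proof}
Let $B_i=A^{\otimes2^i}$, and let $\vphi_i=\id\otimes1:B_i\to B_i\otimes B_i=B_{i+1}$. Then $\D=\varinjlim(B_i,\vphi_i)$ and $\D\otimes\D=\varinjlim(B_i\otimes B_i,\vphi_i\otimes\vphi_i)$. Slice maps with respect to product states show that (\ref{milnor}) applies to both sequences. The maps $j_i=\id\otimes1:B_i\to B_i\otimes B_i$ form a morphism from the first sequence to the second, and it induces $\id_\D\otimes1_\D$.

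Let $r_i:B_i\otimes B_i\to B_{i+1}$ be the identity. Then $r_ij_i=\vphi_i$, and
\[
j_{i+1}r_i(a\otimes b)=a\otimes b\otimes1\otimes1,\qquad
(\vphi_i\otimes\vphi_i)(a\otimes b)=a\otimes1\otimes b\otimes1 .
\]
Taking exterior products shows that $B_i$ has $KK$-trivial half-flip. So $[j_{i+1}r_i]=[\vphi_i\otimes\vphi_i]$, and the two sequences are intertwined in $KK$. Therefore the maps $j_i$ induce isomorphisms on the outer terms of (\ref{milnor}). By the five lemma, $\id_\D\otimes1_\D$ induces an isomorphism $KK(\D\otimes\D,C)\to KK(\D,C)$ for every separable $C$. Hence it is a $KK$-equivalence.
\end{proof}

\section{Finite-state operators}\label{fs}

Fix integers $N>k\geq1$ and the alphabet $X=\{0,\dots,N-1\}$. The letters $0,\dots,k-1$ are called \emph{quiet}, and the others are called \emph{marks}. We write $\sharp$ for the mark $N-1$, and $\nu(u)$ for the number of marks in a word $u$. In a pair of indices $u,v$ the two words always have the same length, which may be zero.

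Let $(\R,\tau)$ be the tracial von Neumann algebra completion of $M_N\otimes M_N\otimes\cdots$. For $a\in M_N^{\otimes n}$ and $y\in\R$, let $a\bx y\in\R$ be the element with $a$ on the first $n$ sites and $y$ on the remaining ones. Thus $\bx$ gives an isomorphism $M_N^{\otimes n}\otimes\R\to\R$. Every $x\in\R$ has a unique expansion
\[
x=\sum_{u,v\in X^n}e_{u,v}\bx x_{u,v},
\]
where the $e_{u,v}$ are the matrix units. We call the $x_{u,v}\in\R$ the \emph{slices} of $x$. They satisfy
\[
(x_{u,v})_{u',v'}=x_{uu',vv'},\qquad (xy)_{u,v}=\sum_w x_{u,w}y_{w,v},\qquad (x^*)_{u,v}=(x_{v,u})^*.
\]
Let $V(x)$ be the linear span of $1$ and the slices of $x$ of all lengths.

\subsection{The algebra $\FF$}

\begin{definition}\label{deffs}
For an integer $c\geq0$, let $\FF_c$ be the set of all $x\in\R$ such that $V(x)$ is finite-dimensional and
\begin{enumerate}
\item[(a)] $x_{u,v}=0$ if $|\nu(u)-\nu(v)|>c$,
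\item[(b)] $x_{u,v}\in\mathbb C1$ if $\max(\nu(u),\nu(v))>c$.
\end{enumerate}
The elements of $\FF=\bigcup_c\FF_c$ are called \emph{finite-state operators}.
\end{definition}

Informally, $x$ is computed by a weighted finite automaton which halts after it has seen more than $c$ marks.

\begin{lemma}\label{Falg}
$\FF$ is a unital $*$-algebra. It is closed under taking slices, and $M_N\bx\FF\subseteq\FF$.
\end{lemma}

\begin{proof}
The $\FF_c$ form an increasing sequence of self-adjoint linear spaces containing $1$. Let $x\in\FF_c$ and $y\in\FF_{c'}$. Then $V(xy)$ lies in the span of $V(x)V(y)$, and $xy$ satisfies (a) with the constant $c+c'$. If $\nu(u)>c+c'$, then each $x_{u,w}$ is a scalar. It is zero unless $\nu(w)>c'$, and in that case $y_{w,v}$ is a scalar. The case $\nu(v)>c+c'$ is symmetric. So $xy\in\FF_{c+c'}$.

A slice $x_{u,v}$ is either a scalar, or else $\nu(u),\nu(v)\leq c$ and then $x_{u,v}\in\FF_{2c}$. Finally, $e_{i,j}\bx x\in\FF_{c+1}$ for $i,j\in X$.
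\end{proof}

\subsection{Regular sequences}
For a sequence $\xi=(\xi_n)_{n\geq0}$ in $\R$ and words $u,v$ of length $d$, define the sequence
\[
\xi^{u,v}=\big((\xi_{n+d})_{u,v}\big)_{n\geq0}.
\]
Note that $\xi_d=\sum_{u,v\in X^d}e_{u,v}\bx\xi^{u,v}_0$.

\begin{definition}
The sequence $\xi$ is \emph{regular} if
\begin{enumerate}
\item[(i)] the sequences $\xi^{u,v}$ span a finite-dimensional space,
\item[(ii)] $\xi_0^{u,v}\in\FF$ for all $u,v$,
\item[(iii)] for some $c$ we have $\xi^{u,v}_0=0$ whenever $|\nu(u)-\nu(v)|>c$.
\end{enumerate}
It is \emph{thin} if, in addition, for some $c$ we have $\xi_0^{u,v}=0$ whenever $\max(\nu(u),\nu(v))>c$.
\end{definition}

Sequences are multiplied termwise. We will use the shifts
\[
S\xi=(0,\xi_0,\xi_1,\dots),\qquad S^*\xi=(\xi_1,\xi_2,\dots),
\]
the sequence $\delta=(1,0,0,\dots)$, and the sequences of projections $z_c$ given by
\[
z_{c,n}=\sum_{u\in X^n,\ \nu(u)\leq c}e_{u,u}\bx1 .
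\]
A regular sequence $\xi$ is thin exactly when $\xi=z_c\xi z_c$ for some $c$. For $x\in\FF$ and a linear map $T:V(x)\to\FF$, define the sequence $T[x]$ by
\[
T[x]_n=\sum_{u,v\in X^n}e_{u,v}\bx T(x_{u,v}).
\]
The constant sequence $x$ has this form, with $T$ the inclusion. So does the sequence $(1_n\bx y)_n$ for $y\in\FF$, where $1_n$ is the unit of $M_N^{\otimes n}$: take $x=1$ and $T(1)=y$.

\begin{lemma}\label{reg}
\begin{enumerate}
\item The regular sequences form a $*$-algebra, and the thin ones form a self-adjoint ideal in it. Both classes are invariant under $S$ and $S^*$.
\item The sequences $\delta$ and $z_c$ are thin. Each $T[x]$ is bounded and regular, and it is thin if $T(1)=0$.
\item If $\zeta$ is thin and $y=\sum_n\zeta_n$ converges $\sigma$-weakly, then $y\in\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from $(\xi\eta)^{u,v}=\sum_w\xi^{u,w}\eta^{w,v}$ and $(\xi^*)^{u,v}=(\xi^{v,u})^*$. The constants in the definition add up under products. For the shifts, we have $(S^*\xi)^{u,v}=S^*(\xi^{u,v})$, and the initial term of this sequence is $\sum_{i,j\in X}e_{i,j}\bx\xi_0^{ui,vj}$. Also, for $i,j\in X$,
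\[
(S\xi)^{ui,vj}=S(\xi^{ui,vj})+\delta\cdot(\xi_0^{u,v})_{i,j}.
\]
The elements $\xi_0^{u,v}$ lie in a finite-dimensional subspace of $\FF$. So (i) and (ii) are preserved, and the constants increase by at most one.

(2) We have $\delta^{u,v}=0$ for nonempty $u,v$. The sequence $z_c^{u,v}$ equals $z_{c-\nu(u)}$ if $u=v$ and $\nu(u)\leq c$, and it is zero otherwise. Next, $T[x]^{u,v}=T[x_{u,v}]$ depends linearly on $x_{u,v}\in V(x)$, and its initial term is $T(x_{u,v})$. So regularity and thinness follow from Definition \ref{deffs}. Since $V(x)$ is finite-dimensional, $T$ is completely bounded, and $\|T[x]_n\|\leq\|T\|_{cb}\|x\|$.

(3) Let $c$ witness that $\zeta$ is thin, and let $L$ be the span of the sequences $\zeta^{u,v}$. The space $L_0$ of initial terms of elements of $L$ is finite-dimensional, so $L_0\subseteq\FF_{c'}$ for some $c'$. For $u,v\in X^d$ we have
\begin{equation}\label{sum}
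y_{u,v}=\sum_{n\geq0}\zeta^{u,v}_n+\sum_{n<d}\big(\zeta_0^{u',v'}\big)_{u'',v''},
\end{equation}
where in the $n$-th term of the second sum $u=u'u''$ and $v=v'v''$ with $u',v'\in X^n$. Slicing is $\sigma$-weakly continuous, so every sequence in $L$ has a convergent sum. The first sum in (\ref{sum}) therefore lies in a fixed finite-dimensional space. The second lies in the span of the slices of the elements of $L_0$, which is also finite-dimensional. Hence $V(y)$ is finite-dimensional.

The first sum vanishes if $\max(\nu(u),\nu(v))>c$. A term of the second sum vanishes unless $\nu(u'),\nu(v')\leq c$. For the remaining terms, $|\nu(u)-\nu(v)|>c+c'$ implies $|\nu(u'')-\nu(v'')|>c'$, and then the term is zero. Likewise $\max(\nu(u),\nu(v))>c+c'$ implies $\max(\nu(u''),\nu(v''))>c'$, and then the term is a scalar. Thus $y\in\FF_{c+c'}$.
\end{proof}

Let $\E$ be the space of thin sequences $\xi$ for which the partial sums of $\sum_n\xi_n^*\xi_n$ are bounded. By Lemma \ref{reg}, it is invariant under $S$, under $S^*$, under left multiplication by bounded regular sequences and under right multiplication by $\FF$. Moreover, for $\xi,\eta\in\E$ the $\sigma$-weak sum
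\[
\langle\xi,\eta\rangle=\sum_n\xi_n^*\eta_n
\]
belongs to $\FF$. The next lemma will make thin sequences act as compact operators.

\begin{lemma}\label{columns}
For each $c$ there are finitely many elements $\gamma^{c,w}\in\E$ such that $z_c\xi=\sum_w\gamma^{c,w}\langle\gamma^{c,w},\xi\rangle$ for all $\xi\in\E$.
\end{lemma}

\begin{proof}
Let $m=0\sharp\cdots\sharp$ be the word consisting of $0$ followed by $c+1$ copies of $\sharp$. For $w\in X^{c+2}$ put
\[
\gamma^{c,w}_n=z_{c,n}\,(1_n\bx e_{w,m}\bx1)=\sum_{u\in X^n,\ \nu(u)\leq c}e_{uw,um}\bx1 .
\]
This is a thin sequence of partial isometries. We claim that their initial projections are orthogonal for different $n$. Otherwise some $um$ is a prefix of some $u'm$, where $|u|<|u'|$ and $\nu(u')\leq c$. If $|u'|\geq|um|$, then $u'$ contains $c+1$ marks. If $|u'|<|um|$, then the letter $0$ which follows $u'$ occupies the position of a mark of $um$. Both cases are impossible.

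Hence $\gamma^{c,w}\in\E$, and $\gamma^{c,w}_n(\gamma^{c,w}_{n'})^*=0$ for $n\neq n'$. Since $\sum_w\gamma^{c,w}_n(\gamma^{c,w}_n)^*=z_{c,n}$, the formula follows.
\end{proof}

\subsection{Saturated algebras}
The norm closure of $\FF$ is not separable, so we pass to subalgebras. Call a unital $*$-subalgebra $\A\subseteq\FF$ \emph{self-similar} if it has countable dimension, is closed under slices, and contains $M_N\bx\A$. By Lemma \ref{Falg}, every countable subset of $\FF$ is contained in such an algebra. We attach two spaces to $\A$.
\begin{itemize}
\item $\Seq(\A)$ is the $*$-algebra generated by the $z_c$ and by all $T[x]$, where $x\in\A$ and $T:V(x)\to\A$ is linear. It consists of bounded regular sequences with terms in $\A$.
\item $\E(\A)$ is the smallest subspace of $\E$ which contains $\delta$ and all $\gamma^{c,w}$, and which is invariant under $S$, $S^*$, left multiplication by $\Seq(\A)$ and right multiplication by $\A$.
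\end{itemize}
Both have countable dimension. Indeed, $\A$ is a countable increasing union of finite-dimensional spaces $V\ni1$ which are closed under slices, and $T[x]$ is bilinear in $x\in V$ and $T:V\to\A$.

\begin{definition}
A self-similar algebra $\A$ is \emph{saturated} if $\langle\xi,\eta\rangle\in\A$ for all $\xi,\eta\in\E(\A)$.
\end{definition}

\begin{lemma}\label{sat}
Every countable subset of $\FF$ is contained in a saturated algebra.
\end{lemma}

\begin{proof}
Choose self-similar algebras $\A_1\subseteq\A_2\subseteq\cdots$ such that $\A_1$ contains the given set and $\A_{i+1}$ contains all inner products of elements of $\E(\A_i)$. Their union $\A$ is self-similar, and $\E(\A)=\bigcup_i\E(\A_i)$.
\end{proof}

\begin{proposition}\label{simple}
The norm closure $A$ of a self-similar algebra $\A$ is simple, and $\tau$ is its only tracial state.
\end{proposition}

\begin{proof}
The algebra $A$ contains the UHF-algebra $U$ generated by all $M_N^{\otimes n}\bx1$. Let $x\in\A\cap\FF_c$, and let $x_n=\sum_{u,v\in X^n}\tau(x_{u,v})e_{u,v}\bx1\in U$ be its conditional expectation onto the first $n$ sites. By Definition \ref{deffs}(b),
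\[
x-x_n=z_{c,n}(x-x_n)z_{c,n}.
\]
We have $\tau(z_{c,n})\to0$, because $k<N$. Any tracial state $\sigma$ of $A$ agrees with $\tau$ on $U$. Therefore $|\sigma(x)-\tau(x)|\leq4\|x\|\tau(z_{c,n})\to0$, and $\sigma=\tau$.

Any nonzero representation $\pi$ of $A$ is isometric on $U$. The element $x(1-z_{c,n})=x_n(1-z_{c,n})$ lies in $U$, so
\[
\|\pi(x)\|\geq\|x(1-z_{c,n})\|\geq\|x(1-z_{c,n})\|_2\longrightarrow\|x\|_2 .
\]
By continuity $\|\pi(x)\|\geq\|x\|_2$ for all $x\in A$. Since $\tau$ is faithful, $\pi$ is injective.
\end{proof}

\section{Saturated algebras have $KK$-trivial half-flip}\label{hf}

Throughout this section $\A$ is a saturated algebra and $A$ is its norm closure in $\R$.

\begin{theorem}\label{halfflip}
$A$ has $KK$-trivial half-flip.
\end{theorem}

The completion $E$ of $\E(\A)$ is a countably generated Hilbert $A$-module. The shift $S$ is an adjointable isometry on $E$ with adjoint $S^*$, and $(1-SS^*)E=\delta A\cong A$. For $\zeta\in\Seq(\A)$ and $\xi\in\E(\A)$ we have $\langle\zeta\xi,\zeta\xi\rangle\leq\sup_n\|\zeta_n\|^2\langle\xi,\xi\rangle$. So the closure $\Seq$ of $\Seq(\A)$ in $\ell^\infty(\mathbb N,A)$ acts on $E$ by adjointable operators. By Lemma \ref{columns} each $z_c$ acts as a compact operator. Hence so does every thin element of $\Seq(\A)$.

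Let $B$ be a separable unital $C^*$-algebra. We call a unital $*$-homomorphism $\theta:A\to A\otimes B$ \emph{algebraic} if $\theta(\A)\subseteq\A\odot B$. An example is $\iota(x)=x\otimes1_B$. Since $\bx$ identifies $M_N^{\otimes n}\otimes A$ with $A$, we can define algebraic homomorphisms $\theta_n=\id_{M_N^{\otimes n}}\otimes\theta$. Explicitly,
\[
\theta_n(x)=\sum_{u,v\in X^n}e_{u,v}\bx\theta(x_{u,v}),
\]
where $e_{u,v}\bx{}$ is applied to the factor $A$ of $A\otimes B$. We have $(\theta_1)_n=\theta_{n+1}$ and $\iota_n=\iota$.

Let $x\in\A$. As $V(x)$ is finite-dimensional, we can write $\theta(y)=\sum_{l=1}^sT_l(y)\otimes b_l$ for $y\in V(x)$, with linear maps $T_l:V(x)\to\A$ and elements $b_l\in B$. Then
\begin{equation}\label{hat}
(\theta_n(x))_{n\geq0}=\sum_{l=1}^sT_l[x]\otimes b_l\in\Seq(\A)\odot B.
\end{equation}
The point is that $s$ and the $b_l$ do not depend on $n$. The minimal tensor product $\Seq\otimes B$ embeds isometrically in $\ell^\infty(\mathbb N,A\otimes B)$. So $x\mapsto(\theta_n(x))_n$ is a $*$-homomorphism from $A$ to $\Seq\otimes B$. Letting $\Seq\otimes B$ act on the exterior tensor product $E\otimes B$, we obtain a $*$-homomorphism
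\[
\widehat\theta:A\to\mathcal L(E\otimes B).
\]

Now decompose the linear map $\theta-\iota$ on $V(x)$ in the same way, with linearly independent $b_l$. Since $(\theta-\iota)(1)=0$, we get $T_l(1)=0$ for all $l$. By Lemma \ref{reg}(2) the sequences $T_l[x]$ are thin, and so $\widehat\theta(x)-\widehat\iota(x)$ lies in $\mathcal K(E)\otimes B=\mathcal K(E\otimes B)$. Thus we have a Cuntz pair, and we define
\[
\Sigma(\theta)=[\widehat\theta,\widehat\iota\,]\in KK(A,A\otimes B).
\]
This class plays the role of the infinite sum $\sum_n([\theta_n]-[\iota])$.

\begin{lemma}\label{swindle}
Let $\theta:A\to A\otimes B$ be algebraic.
\begin{enumerate}
\item $\Sigma(\theta)-\Sigma(\theta_1)=[\theta]-[\iota]$.
\item If $w\in\A\odot B$ is a self-adjoint unitary, then $\Sigma(\Ad_w\circ\,\theta)=\Sigma(\theta)$.
\item If $\beta$ is a unital endomorphism of $B$, then $\Sigma((\id_A\otimes\beta)\circ\theta)=[\id_A\otimes\beta]\,\Sigma(\theta)$.
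\end{enumerate}
\end{lemma}

\begin{proof}
(1) The decomposition $E\otimes B=(\delta A\otimes B)\oplus(SE\otimes B)$ is invariant under $\widehat\theta$ and $\widehat\iota$. On the first summand our Cuntz pair is $(\theta,\iota)$. The isometry $S\otimes1$ identifies the second summand with $E\otimes B$. Since $(\theta_1)_n=\theta_{n+1}$ and $\iota_1=\iota$, the pair there becomes $(\widehat{\theta_1},\widehat\iota\,)$.

(2) The unitaries $w_t=\frac12(1+w)+\frac12e^{i\pi t}(1-w)$, for $t\in[0,1]$, lie in $\A\odot B$ and connect $1$ to $w$. Each $\Ad_{w_t}\circ\,\theta$ is algebraic. The sequences $W_t=(1_n\bx w_t)_n$ form a norm-continuous path of unitaries in $\Seq(\A)\odot B$, and $(\Ad_{w_t}\circ\,\theta)^{\wedge}=\Ad_{W_t}\circ\,\widehat\theta$. So $(\Ad_{W_t}\circ\,\widehat\theta,\widehat\iota\,)$ is a homotopy of Cuntz pairs.

(3) Inducing the module $E\otimes B$ along $\id_A\otimes\beta$ gives $E\otimes B$ again. This replaces $b_l$ by $\beta(b_l)$ in (\ref{hat}), and it leaves $\widehat\iota$ unchanged.
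\end{proof}

\begin{proof}[Proof of Theorem \ref{halfflip}]
We apply the lemma twice. First let $B=\mathbb C$, so that $\iota=\id_A$, and consider the shift endomorphism $\lambda(y)=1_1\bx y$ of $A$. It is algebraic. For $i,j\in X$ and $y\in A$,
\[
\lambda(e_{i,j}\bx y)=1_1\bx e_{i,j}\bx y,\qquad \lambda_1(e_{i,j}\bx y)=e_{i,j}\bx1_1\bx y.
\]
Hence $\lambda_1=\Ad_w\circ\,\lambda$, where $w=\sum_{i,j}e_{i,j}\bx e_{j,i}\bx1\in\A$ exchanges the first two sites. By Lemma \ref{swindle}(2) we have $\Sigma(\lambda_1)=\Sigma(\lambda)$. By Lemma \ref{swindle}(1),
\begin{equation}\label{lambda}
[\lambda]=[\id_A]\quad\text{in }KK(A,A).
\end{equation}

Now let $B=A$ and $\theta(y)=1\otimes y$. Then $\theta$ is algebraic, and
\begin{align*}
\theta(e_{i,j}\bx y)&=1\otimes(e_{i,j}\bx y),\\
(\id_A\otimes\lambda)(\theta_1(e_{i,j}\bx y))&=(e_{i,j}\bx1)\otimes(1_1\bx y).
\end{align*}
Hence $(\id_A\otimes\lambda)\circ\theta_1=\Ad_w\circ\,\theta$, where now $w=\sum_{i,j}(e_{i,j}\bx1)\otimes(e_{j,i}\bx1)$ exchanges the first sites of the two copies of $A$. By Lemma \ref{swindle}(2), Lemma \ref{swindle}(3) and (\ref{lambda}),
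\[
\Sigma(\theta)=\Sigma((\id_A\otimes\lambda)\circ\theta_1)=(A\otimes[\lambda])\,\Sigma(\theta_1)=\Sigma(\theta_1).
\]
Lemma \ref{swindle}(1) gives $[\theta]=[\iota]$, that is, $[1_A\otimes\id_A]=[\id_A\otimes1_A]$.
\end{proof}

\section{Projections of irrational trace}\label{irr}

\subsection{Rational families}
Consider families $h=(h_n)_{n\geq0}$ with $h_n\in M_k^{\otimes n}$. We regard $M_k^{\otimes n}$ as the corner of $M_N^{\otimes n}$ supported on the quiet words, and we write $h(u,v)$ for the $(u,v)$-entry of $h_{|u|}$. The family is \emph{rational} if the functions $(u',v')\mapsto h(uu',vv')$, for all quiet words $u,v$, span a finite-dimensional space.

It is immediate from the definition that rationality is preserved by linear combinations, by termwise products, by tensor products over a product alphabet, and by reading two letters at a time. The condition says that $h$ is a recognizable series in the alphabet of pairs of letters. So Sch\"utzenberger's theorem \cite[Chapter 1]{BR} gives one more closure property. Suppose that the edges of a finite directed graph are labelled by rational families which vanish in degree zero. Then the sum, over all paths between two given vertices, of the concatenations of the labels is rational. Here the concatenation of $h$ and $h'$ is the family $(\sum_{a+b=n}h_a\otimes h'_b)_n$.

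For a bounded family $h$ put
\[
\check h=\sum_{n\geq0}h_n\bx e_{\sharp,\sharp}\bx1\in\R .
\]

\begin{lemma}\label{check}
The map $h\mapsto\check h$ is an injective $*$-homomorphism from $\prod_nM_k^{\otimes n}$ to $\R$, and $\tau(\check h)=\sum_nN^{-n-1}\Tr(h_n)$, where $\Tr$ is the unnormalized trace. If $h$ is bounded and rational, then $\check h\in\FF$.
\end{lemma}

\begin{proof}
The $n$-th summand is supported on the words whose first mark is at position $n+1$. So the summands are pairwise orthogonal, which gives the first statement. If $h$ is rational, the summands form a thin sequence with constant $c=0$, and Lemma \ref{reg}(3) applies.
\end{proof}

\begin{example}\label{catalan}
Let $k=2$ and $N=3$. By \cite{LPS} there are $\epsilon>0$ and a finitely supported symmetric probability measure $\mu$ on $SO(3)$ such that $\|\pi(\mu)\|\leq1-\epsilon$ for every nontrivial irreducible representation $\pi$. For even $n$ the representation of $SU(2)$ on $(\mathbb C^2)^{\otimes n}$ factors through $SO(3)$. Put $h_n=\sum_g\mu(g)g^{\otimes n}$ for even $n$, and $h_n=0$ for odd $n$. This family is bounded, self-adjoint and rational, and $1$ is isolated in its spectrum. In degree $2m$ the corresponding spectral subspace consists of the invariant vectors, so its dimension is the Catalan number $\frac1{m+1}\binom{2m}m$. Hence $C^*(\check h)$ contains a projection of trace
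\[
\sum_{m\geq0}\frac1{m+1}\binom{2m}m3^{-2m-1}=\frac{3-\sqrt5}2 .
\]
\end{example}

\subsection{A Kazhdan group acting by automata}
To obtain continuum many values of the trace we use the group $\Gamma=\mathbb Z^3\rtimes SL_3(\mathbb Z)$, which has property (T) \cite[Example 1.7.4]{BHV}. Fix a finitely supported symmetric probability measure $\mu$ on $\Gamma$ whose support generates $\Gamma$ and which satisfies $\mu(1)\geq\frac12$. There is $\epsilon>0$ such that, for every unitary representation $\pi$, the spectrum of $\pi(\mu)$ lies in $[0,1-\epsilon]\cup\{1\}$. The eigenspace for $1$ is the space of invariant vectors.

Let $Y=\{0,1\}^3$. Identify $(\mathbb Z/2^\ell)^3$ with $Y^\ell$ by binary expansion, with the least significant digit first. The affine action of $\Gamma$ gives permutation representations $\rho_\ell$ on $(\mathbb C^Y)^{\otimes\ell}$. For each $g\in\Gamma$ the family $(\rho_\ell(g))_\ell$ is rational. Indeed, if $g(x)=Px+b$ and $d\in Y$, then
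\[
g(d+2x)=d'+2(Px+b'),\qquad\text{where } d'\in Y\text{ and }b'=\tfrac12(Pd+b-d')\in\mathbb Z^3.
\]
Repeating this step produces only finitely many carries $b'$.

Let $f$ be the projection onto the constant vectors in $\mathbb C^Y$. For $\ell\geq1$ put $q_\ell=1^{\otimes(\ell-1)}\otimes(1-f)$, and put $q_0=0$. The range $H_\ell$ of $q_\ell$ is the orthogonal complement of the functions which factor through $(\mathbb Z/2^{\ell-1})^3$, so it is invariant. Put $\sigma_\ell(g)=q_\ell\rho_\ell(g)$. For each $g$, the family $\sigma(g)=(\sigma_\ell(g))_\ell$ is rational.

The space $H_\ell$ is spanned by the characters of order $2^\ell$. The translations distinguish these characters, and $SL_3(\mathbb Z)$ permutes them transitively. So the representations $\sigma_\ell$ on $H_\ell$ are irreducible. They are real and have different dimensions. Consequently, for $a,b\geq1$,
\begin{equation}\label{inv}
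\dim(H_a\otimes H_b)^\Gamma=\begin{cases}1&\text{if }a=b,\\0&\text{if }a\neq b.\end{cases}
\end{equation}

From now on $k=2^{10}$ and $N=2^{11}$. We identify the set of quiet letters with $\{1,2\}\times Y\times Y^2$, and we call the first coordinate the \emph{colour}.

\begin{lemma}\label{lacunary}
There is a bounded rational family $h$ with spectrum in $[0,1-\epsilon]\cup\{1\}$ whose spectral projection $p=(p_n)_n$ for $\{1\}$ has the following property: $p_n$ has rank one if $n=2^r-1$ for some $r\geq1$, and $p_n=0$ otherwise.
\end{lemma}

\begin{proof}
A nonempty sequence of colours splits into maximal constant runs, say of lengths $\ell_1,\dots,\ell_r$. The quiet words with this sequence of colours span the space $\bigotimes_{i=1}^r(L_i\otimes R_i)$, where $L_i=(\mathbb C^Y)^{\otimes\ell_i}$ and $R_i=(\mathbb C^Y)^{\otimes2\ell_i}$. We define $h$ to be block diagonal with respect to the sequences of colours. It is zero unless the first run has colour $1$ and length $1$. In that case the block is
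\begin{equation}\label{block}
o\otimes m_{2\ell_1,\ell_2}\otimes m_{2\ell_2,\ell_3}\otimes\cdots\otimes m_{2\ell_{r-1},\ell_r}\otimes o,
\qquad m_{a,b}=\sum_g\mu(g)\,\sigma_a(g)\otimes\sigma_b(g).
\end{equation}
Here $m_{2\ell_i,\ell_{i+1}}$ acts on $R_i\otimes L_{i+1}$, and $o$ is the projection onto the basis vector with all digits zero, in $L_1$ and in $R_r$ respectively.

Expand (\ref{block}) as a sum over $g_1,\dots,g_{r-1}$ in the support of $\mu$. In each summand the $i$-th run carries the operator $\mu(g_i)\,\sigma_{\ell_i}(g_{i-1})\otimes\sigma_{2\ell_i}(g_i)$. The only exceptions are that $o$ replaces $\sigma_{\ell_1}(g_0)$ and $\mu(g_r)\sigma_{2\ell_r}(g_r)$. As a function of the length of the run, each of these operators is a rational family. So $h$ is a sum over the paths in a finite graph, whose vertices are an initial vertex, a final vertex, and the pairs consisting of a colour and an element of the support of $\mu$. Therefore $h$ is rational.

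Every factor in (\ref{block}) has spectrum in $[0,1-\epsilon]\cup\{1\}$, and hence so does $h$. By (\ref{inv}), the block (\ref{block}) has the eigenvalue $1$ exactly when $\ell_{i+1}=2\ell_i$ for all $i<r$, and then this eigenvalue is simple. This happens for exactly one sequence of colours for each $r$, and its length is $1+2+\dots+2^{r-1}=2^r-1$.
\end{proof}

Let $\Omega$ be the set of numbers $\alpha\in(0,1)$ whose binary expansion $0.\alpha_1\alpha_2\cdots$ has no three consecutive equal digits. For $\alpha\in\Omega$ put
\[
t_\alpha=\sum_{r\geq1,\ \alpha_{r+1}=0}N^{-2^r}.
\]
The set $\Omega$ has the cardinality of the continuum, and $t_\alpha$ determines $\alpha_2,\alpha_3,\dots$. So there are continuum many distinct numbers $t_\alpha$.

\begin{proposition}\label{traces}
For each $\alpha\in\Omega$ there are two elements of $\FF$ which generate a $C^*$-algebra containing a projection of trace $\sum_{r\geq1}N^{-2^r}$ and a projection of trace $t_\alpha$.
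\end{proposition}

\begin{proof}
Take $h$ and $p$ from Lemma \ref{lacunary}, and let $s_n=\sin(2\pi(n+1)\alpha)\,1\in M_k^{\otimes n}$. The family $s$ is bounded and rational, so $\check h,\check s\in\FF$. The projection $\check p$ lies in $C^*(\check h)$ and has trace $\sum_{r\geq1}N^{-2^r}$.

The fractional part of $2^r\alpha$ lies in $[\frac18,\frac7{16}]$ if $\alpha_{r+1}=0$, and in $[\frac9{16},\frac78]$ if $\alpha_{r+1}=1$. So $\sin(2\pi2^r\alpha)$ has absolute value at least $\sin(\pi/8)$, and it is positive exactly when $\alpha_{r+1}=0$. Therefore the spectral projection of $\check s\check p$ for the positive half-line lies in $C^*(\check h,\check s)$. Its trace is $t_\alpha$.
\end{proof}

Identify $Y$ with any eight quiet letters, and put $u_g=\sigma(g)^{\vee}\in\FF$ for $g\in\Gamma$, as in Lemma \ref{check}. The $C^*$-algebra $C$ generated by the $u_g$ is isomorphic to the unital subalgebra of $\prod_{\ell\geq1}B(H_\ell)$ generated by the unitaries $(\sigma_\ell(g))_\ell$.

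\begin{proposition}\label{nonexact}
A separable unital $C^*$-algebra $\D$ which has a faithful tracial state and contains a copy of $C$ is not $KK$-equivalent to any separable exact $C^*$-algebra.
\end{proposition}

\begin{proof}
Let $J=\bigoplus_\ell B(H_\ell)$ and $B=C+J\subseteq\prod_\ell B(H_\ell)$. Let $y\in C\otimes B\subseteq\D\otimes B$ be the spectral projection for $\{1\}$ of $\sum_g\mu(g)u_g\otimes u_g$. By (\ref{inv}), the image of $y$ in $B(H_\ell)\otimes B$ belongs to $B(H_\ell)\otimes J$, for each $\ell$. The representations $C\to B(H_\ell)$ separate the points of $C$. Hence $y$ maps to zero in $C\otimes(B/J)$. On the other hand, for every $j$ the image $y_j$ of $y$ in $\D\otimes B(H_j)$ is a nonzero projection, again by (\ref{inv}). Its class in $K_0$ is nonzero, because $\D$ has a faithful trace.

If $\D$ were $KK$-equivalent to an exact algebra, the sequence
\[
K_0(\D\otimes J)\to K_0(\D\otimes B)\to K_0(\D\otimes(B/J))
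\]
would be exact. Then $[y]$ would come from $K_0(\D\otimes J)=\bigoplus_jK_0(\D\otimes B(H_j))$, and so $[y_j]=0$ for all large $j$. This is a contradiction.
\end{proof}

\section{$KK$-idempotent algebras outside the bootstrap class}

We first summarize the general construction, for arbitrary $N>k\geq1$.

\begin{theorem}\label{general}
Let $A$ be the norm closure of a saturated algebra. Then $\D=A^{\otimes\infty}$ has properties {\rm(1)} and {\rm(2)} of Theorem \ref{main}. Moreover, its trace is faithful and $\D\cong\D\otimes M_{N^\infty}$.
\end{theorem}

\begin{proof}
By Proposition \ref{simple}, $A$ is simple and has a unique tracial state. Both properties pass to minimal tensor products and to unital inductive limits, so $\D$ has them, and its trace is faithful. Since $A$ is weakly dense in $\R$, the algebra $\pi_\tau(\D)''$ is the infinite tensor power of $\R$, which is isomorphic to $\R$. Clearly $\D\cong\D\otimes\D$. The copies of $M_{N^\infty}$ in the successive tensor factors of $\D$ are asymptotically central, so $\D\cong\D\otimes M_{N^\infty}$ by \cite[Theorem 2.2]{TW}. In particular $\D$ is $\Z$-stable.

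By Theorem \ref{halfflip} and Proposition \ref{power}, $\D$ is $KK$-idempotent. By Lemma \ref{idem}(2), all unital $*$-homomorphisms $\D\to\D\otimes\D$ have the same class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=2^{10}$, $N=2^{11}$ and $\alpha\in\Omega$. By Lemma \ref{sat} there is a saturated algebra containing the two elements from Proposition \ref{traces} and all the $u_g$. Let $\D_\alpha$ be the infinite tensor power of its closure. Properties (1) and (2) hold by Theorem \ref{general}, and (4) holds by Proposition \ref{nonexact}. By Lemma \ref{idem}(3), the group $\tau_*(K_0(\D_\alpha))$ is a ring. It contains $\sum_{r\geq1}N^{-2^r}$, which is transcendental \cite{Kempner}. This gives (3).

The ring $\tau_*(K_0(\D_\alpha))$ is countable and contains $t_\alpha$. Since there are continuum many numbers $t_\alpha$, continuum many distinct rings occur. By Lemma \ref{idem}(3), algebras with distinct rings are not $KK$-equivalent.
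\end{proof}

\begin{proof}[Proof of Corollary \ref{golden}]
Apply Theorem \ref{general} to a saturated algebra containing the element $\check h$ of Example \ref{catalan}. The resulting algebra $\D\subseteq\pi_\tau(\D)''\cong\R$ contains a projection $p$ of the required trace, and $[p\otimes1]=[1\otimes p]$ in $K_0(\D\otimes\D)$. The algebra $\D\otimes\D$ is simple, unital and stably finite, and it absorbs a UHF-algebra. So it has stable rank one \cite{Rordam}. Hence the two projections are unitarily equivalent in $\D\otimes\D\subseteq\R\otimes_{\min}\R$.
\end{proof}

\begin{remark}
Nonamenability enters only in Section \ref{irr}. If the closure $A$ of a saturated algebra is nuclear, then $A^{\otimes\infty}$ is strongly self-absorbing, by Theorem \ref{general} and \cite[Theorem 3.2]{Schafhauser}. A nuclear such $A$ with a projection of irrational trace would therefore give a new strongly self-absorbing $C^*$-algebra, and with it a counterexample to the UCT. We do not know whether one exists.
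\end{remark}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{Blackadar} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BS} A.~M. Brunner and S.~Sidki, \emph{The generation of $GL(n,\mathbb Z)$ by finite state automata}, Internat. J. Algebra Comput. \textbf{8} (1998), 127--139.

\bibitem{BLP} U.~Bunke, M.~Land and U.~Pennig, \emph{A survey on operator $K$-theory via homotopical algebra}, arXiv:2311.17191.

\bibitem{DR} M.~Dadarlat and M.~R\o rdam, \emph{Strongly self-absorbing $C^*$-algebras which contain a nontrivial projection}, M\"unster J. Math. \textbf{2} (2009), 35--44.

\bibitem{DW} M.~Dadarlat and W.~Winter, \emph{On the $KK$-theory of strongly self-absorbing $C^*$-algebras}, Math. Scand. \textbf{104} (2009), 95--107.

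\bibitem{Eagle} C.~J. Eagle, I.~Farah, B.~Hart, B.~Kadets, V.~Kalashnyk and M.~Lupini, \emph{Fra\"\i ss\'e limits of $C^*$-algebras}, J. Symb. Log. \textbf{81} (2016), 755--773.

\bibitem{Ghasemi} S.~Ghasemi, \emph{Strongly self-absorbing $C^*$-algebras and Fra\"\i ss\'e limits}, arXiv:1910.13590.

\bibitem{GN} R.~Grigorchuk and V.~Nekrashevych, \emph{Self-similar groups, operator algebras and Schur complement}, J. Mod. Dyn. \textbf{1} (2007), 323--370.

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{Kempner} A.~J. Kempner, \emph{On transcendental numbers}, Trans. Amer. Math. Soc. \textbf{17} (1916), 476--482.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Hecke operators and distributing points on the sphere I}, Comm. Pure Appl. Math. \textbf{39} (1986), S149--S186.

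\bibitem{Mahanta} S.~Mahanta, \emph{Symmetric monoidal noncommutative spectra, strongly self-absorbing $C^*$-algebras, and bivariant homology}, arXiv:1403.4130.

\bibitem{MN} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{MS} A.~Miller and E.~Scarparo, \emph{Invariant measures and traces on groupoid $C^*$-algebras}, arXiv:2603.04020.

\bibitem{Rordam} M.~R\o rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra}, J. Funct. Anal. \textbf{100} (1991), 1--17.

\bibitem{Schafhauser} C.~Schafhauser, \emph{$KK$-rigidity of simple nuclear $C^*$-algebras}, arXiv:2408.02745.

\bibitem{STW} C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Nuclear $C^*$-algebras: 99 problems}, arXiv:2506.10902.

\bibitem{Scholze} P.~Scholze, \emph{Lectures on analytic geometry} (joint work with D.~Clausen), lecture notes, Bonn, 2020.

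\bibitem{Skandalis} G.~Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J.~Cuntz)}, $K$-Theory \textbf{1} (1988), 549--573.

\bibitem{TWW} A.~Tikuisis, S.~White and W.~Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. \textbf{185} (2017), 229--284.

\bibitem{TW} A.~S. Toms and W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{Wassermann} S.~Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. \textbf{134} (1991), 423--431.

\end{thebibliography}

\end{document}
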